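\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cL}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathbf F}
\newcommand{\dd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\ov}{\overline}
\newcommand{\HypDim}{\operatorname{HypDim}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Ruelle's property and compositions of two polynomials]{The failure of Ruelle's property via compositions of two polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
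\subjclass{Primary 37F10; Secondary 30D05, 37F35.}

\begin{abstract}
Mayer and Zdunik found an analytic family of hyperbolic entire functions of finite order along which the hyperbolic dimension is not real analytic. We give a short, self-contained proof of their theorem. The example is an infinite composition of two explicit polynomials, and only classical function theory is needed to analyse it.
\end{abstract}

\maketitle

\section{Introduction}

In an analytic family of hyperbolic rational maps, the Hausdorff dimension of the Julia set is a real analytic function of the parameter. This is a theorem of Ruelle \cite{Ru82}, and such behavior is known as Ruelle's property \cite{Bi06}.

The Julia set of a transcendental entire function often has dimension two \cite{McM87}, and the quantity computed by Bowen's formula \cite{Bo79} is then the \emph{hyperbolic dimension} $\HypDim$ of Shishikura \cite{Sh98}. Its analytic dependence on hyperbolic parameters was proved by Urba\'nski and Zdunik \cite{UZ04} for the exponential family, and by Mayer and Urba\'nski \cite{MU08} for a large class of functions of finite order. Mayer and Zdunik \cite[Theorem 1.1]{MZ} discovered that it can nevertheless fail. The purpose of this note is to give a simple proof of their result.

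\begin{thm}\label{main}
There is an entire function $\F$ of finite order and of class $\cB$ such that, in the family $\F_\lambda=\lambda\F$, $\lambda\in\C\setminus\{0\}$, the functions $\F_\lambda$, $\lambda\in(0,1]$, are of disjoint type and belong to one hyperbolic component, while
$$\lambda\mapsto\HypDim(\F_\lambda)$$
is not real analytic on $(0,1]$. More precisely, for some $\Theta>1$ this function equals $\Theta$ for all small $\lambda>0$ and exceeds $\Theta$ on $[\frac12,1]$.
\end{thm}

For infinitely generated quasifuchsian groups, failures of analyticity had been found earlier by Astala and Zinsmeister \cite{AZ94} and by Bishop \cite{Bi06}.

The proof in \cite{MZ} starts with a model function on a tract bounded by a snowflake curve. Its transfer operator is estimated by means of quasiconformal extensions and two Whitney coverings. The estimates are carried over to an entire function by a uniform version of the approximation theorem of \cite{Re14}, and the dimension is then obtained from \cite{MU20} and \cite{Ma18}. We need none of these tools, but we keep the strategy of \cite{MZ}. The transfer operator is made to converge at its critical exponent $\Theta$, which fixes the dimension at $\Theta$ for small $\lambda$, and finitely many scales are modified to raise the dimension for $\lambda$ near $1$.

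Our function is, up to rescaling,
$$
E(z)=\lim_{n\to\infty}p_{d_1}\circ\dots\circ p_{d_n}\big(e^{z/2^n}\big),
\qquad p_d(z)=\Big(1+\frac2d(z-1)\Big)^d,
$$
where each $d_n$ is either $2$ or a fixed large integer $D$. Its transfer operator with exponent $t$ is governed by a sequence of numbers $Z_n(t)$. For $t$ slightly larger than $1$, appending $p_2$ multiplies $Z_n(t)$ by $2^{1-t}<1$, and appending $p_D$ at least doubles it. So we can choose the $d_n$ one at a time and keep $Z_n(\Theta)$ close to $n^{-2}$. This is the whole mechanism.

For a constant sequence $(d_n)$, the function $E$ is a Poincar\'e function. DeZotti and Rempe-Gillen \cite{DR} and Mayer and Urba\'nski \cite{MU20} related the transfer operator of a Poincar\'e function to that of the underlying polynomial, and \cite{DR} used this to simplify the main example of \cite{Re14}. Section \ref{s5} adapts their idea. Letting the polynomial vary is what gives convergence at the critical exponent. Infinite compositions as such are not new; see \cite{Ko}. Ours are moment generating functions of the kind that is classical for branching processes \cite{Ha48}, as is the comparison with a M\"obius map in Lemma \ref{limit}. The harmonic series enters in \eqref{D} much as it does in the proof that $\HypDim>1$ in \cite{BKZ09}.

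The last section recovers, for $\Theta$ close to $1$, the examples of \cite{MZ} without a zero of the pressure and without a conformal measure. These supplementary results are proved in \cite{MZ} for all $1<\Theta<2$ and with a quasidisk tract; we do not reprove them in that generality.

\section{Preliminaries}

We write $\D(z,r)$ for an open disk, $\D_r=\D(0,r)$, $\D=\D_1$, and
$$\D_r^*=\{|z|>r\},\qquad A_R=\{1\le|z|\le R\},\qquad \cH=\{\Re\xi>0\}.$$

\subsection{Order and singularities}
An entire function $f$ has \emph{finite order} if $|f(z)|\le\exp(|z|^\rho)$ for some $\rho$ and all large $z$. Its \emph{singular set} $S(f)$ is the smallest closed set over whose complement $f$ is a covering. The class $\cB$ of \cite{EL92} consists of the transcendental entire functions for which $S(f)$ is bounded.

\subsection{Dynamical preliminaries}
A transcendental entire function $f$ is \emph{hyperbolic} if there is a compact set $K\supset S(f)$ with $f(K)\subset\operatorname{Int}K$. It is of \emph{disjoint type} if $K$ can be taken connected, and then its Fatou set is connected (see \cite[Definition 1.2]{Re14}). We always have $K=\ov\D$. The Fatou set is then the basin of the attracting fixed point in $\D$, so the Julia set is
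\begin{equation}\label{julia}
\J_f=\{z:\ |f^n(z)|\ge1\text{ for all }n\ge0\}.
\end{equation}
A \emph{hyperbolic set} is a compact forward invariant subset of $\J_f$ on which some iterate of $f$ is uniformly expanding. The supremum of the Hausdorff dimensions of these sets is $\HypDim(f)$. The following definition is the one used in \cite{MZ}.

\begin{dfn}\label{component}
Members of the family $(\F_\lambda)$ belong to one hyperbolic component if their parameters lie in a simply connected domain $V\subset\C\setminus\{0\}$ such that all $\F_\lambda$, $\lambda\in V$, are hyperbolic and their Julia sets move by a holomorphic motion over $V$ that conjugates the dynamics.
\end{dfn}

\subsection{The transfer operator}
The derivative of a holomorphic map $f$ in the cylindrical metric $|dz|/|z|$ is $|f'(z)|_1=|zf'(z)/f(z)|$. For $t>0$ and a function $u\ge0$ let
$$\cL_{t,f}u(w)=\sum_{f(z)=w}|f'(z)|_1^{-t}\,u(z)\in[0,\infty].$$
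By the chain rule, $\cL_{t,f\circ g}=\cL_{t,f}\cL_{t,g}$. We write $\one$ for the constant function $1$ and $\one_A$ for the indicator function of $A$.

\section{Compositions of two polynomials}\label{s3}

For an integer $d\ge2$ let $p_d(z)=(1+\frac2d(z-1))^d$. This polynomial has nonnegative coefficients, $p_d(1)=1$ and $p_d'(1)=2$. Note that $p_2(z)=z^2$. In logarithmic coordinates $p_d$ has the inverse branch
$$G_d(\xi)=\frac\xi d+\log\Big(1+\frac{d-2}2\big(1-e^{-\xi/d}\big)\Big),\qquad\Re\xi\ge0 .$$
Here we take the principal logarithm of a number with real part at least $1$ and modulus less than $d$. Direct computation gives
\begin{gather}
p_d\big(e^{G_d(\xi)}\big)=e^\xi,\qquad G_d(0)=0,\qquad G_d(\xi+2\pi id)=G_d(\xi)+2\pi i,\label{G1}\\
\tfrac1d\Re\xi\le\Re G_d(\xi)\le\tfrac12\Re\xi+\log d,\label{G2}
\end{gather}
and $1/G_d'(\xi)=2+(d-2)(1-e^{-\xi/d})$. Since $1-e^{-\xi/d}$ has nonnegative real part and modulus at most $|\xi|/d$, we get
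\begin{equation}\label{G3}
\Re G_d'(\xi)>0\qquad\text{and}\qquad\frac1{2+|\xi|}\le|G_d'(\xi)|\le\frac12 .
\end{equation}

For an integer $D\ge3$ put $a=1+2\log D$. As $D\to\infty$,
$$\sum_{k=1}^D\frac1{2+a+2\pi k}\ge\frac1{2\pi}\log\frac{2+a+2\pi D}{2+a+2\pi}\longrightarrow\infty .$$
We can therefore fix, once and for all, $D$ and $t_0\in(1,2)$ such that
\begin{equation}\label{D}
\sum_{k=1}^D(2+a+2\pi k)^{-t_0}\ge2 .
\end{equation}

Let $\dd=(d_n)_{n\ge1}$ be a sequence with values in $\{2,D\}$. It remains arbitrary until Section \ref{s7}. We write $A\preceq B$ if $A\le CB$ with a constant $C$ that depends on $D$ only; in particular $C$ does not depend on $\dd$, $n$ or $t$. Set
$$P_n=p_{d_1}\circ\dots\circ p_{d_n},\qquad\Phi_n=G_{d_n}\circ\dots\circ G_{d_1},\qquad P_0=\Phi_0=\mathrm{id}.$$

\begin{lem}\label{branches}
\begin{enumerate}
\item The map $\Phi_n:\cH\to\cH$ is univalent, $|\Phi_n'|\le2^{-n}$, and $|\Phi_n(\xi)|\le2^{-n}|\xi|$.
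\item For $\xi\in\cH$, the solutions $\eta$ of $P_n(e^\eta)=e^\xi$ are the points $\Phi_n(\xi+2\pi ik)$, $k\in\Z$, and
\begin{equation}\label{sum}
\cL_{t,P_n}\one(e^\xi)=\sum_{0\le k<\deg P_n}|\Phi_n'(\xi+2\pi ik)|^t .
\end{equation}
\item If $0<\log|w|\le2^n$, then $0<\log|\zeta|\le a$ for all $\zeta\in P_n^{-1}(w)$.
\end{enumerate}
\end{lem}

\begin{proof}
On a convex domain, a holomorphic function whose derivative has positive real part is injective. So (1) follows from \eqref{G1}--\eqref{G3}.

Let $q=\deg P_n$. By \eqref{G1} we have $P_n(e^{\Phi_n(\xi)})=e^\xi$ and $\Phi_n(\xi+2\pi iq)=\Phi_n(\xi)+2\pi i$. As $\Phi_n$ is injective, the $q$ points $\exp\Phi_n(\xi+2\pi ik)$, $0\le k<q$, are distinct. Hence they are all the preimages of $e^\xi$. Differentiation gives $|P_n'(e^{\Phi_n})|_1=1/|\Phi_n'|$, which completes (2).

Finally, \eqref{G2} gives $0<\Re\Phi_n(\xi)\le2^{-n}\Re\xi+2\log D$, whence (3).
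\end{proof}

The numbers that control the construction are
$$Z_n(t)=\cL_{t,P_n}\one(e).$$
They depend on $d_1,\dots,d_n$ only, and $Z_0(t)=1$. By \eqref{sum} and $|\Phi_n'|\le2^{-n}$,
\begin{equation}\label{st}
Z_n(s)\ge2^{n(t-s)}Z_n(t)\qquad\text{for }0<s\le t .
\end{equation}

\begin{lem}\label{step}
Let $0<t\le t_0$. If $d_{n+1}=2$, then $Z_{n+1}(t)=2^{1-t}Z_n(t)$. If $d_{n+1}=D$, then $2Z_n(t)\le Z_{n+1}(t)\le DZ_n(t)$.
\end{lem}

\begin{proof}
We have $Z_{n+1}(t)=\cL_{t,P_n}(\cL_{t,p_{d_{n+1}}}\one)(e)$ and $\cL_{t,p_2}\one\equiv2^{1-t}$. This gives the first claim. By Lemma \ref{branches}(3), every point of $P_n^{-1}(e)$ is of the form $e^\xi$ with $0<\Re\xi\le a$ and $0\le\Im\xi<2\pi$. At such a point
$$\cL_{t,p_D}\one(e^\xi)=\sum_{k=0}^{D-1}|G_D'(\xi+2\pi ik)|^t$$
lies between $2$ and $D$, by \eqref{G3} and \eqref{D}.
\end{proof}

\begin{lem}\label{distortion}
For $0<t\le2$ and $|w|\ge e$,
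$$(\log|w|)^{-8}Z_n(t)\preceq\cL_{t,P_n}\one(w)\preceq Z_n(t).$$
\end{lem}

\begin{proof}
Bieberbach's inequality $|a_2|\le2$, applied in the disk $\D(\xi,\Re\xi)$, gives $|\Phi_n''(\xi)/\Phi_n'(\xi)|\le4/\Re\xi$. Write $w=e^{x+iy}$ with $x\ge1$ and $|y|\le\pi$. Integrating first vertically and then horizontally, we get
$$\Big|\log\frac{|\Phi_n'(x+iy+2\pi ik)|}{|\Phi_n'(1+2\pi ik)|}\Big|\le4\pi+4\log x .$$
With \eqref{sum}, this proves the lower bound, and also the upper bound on the circle $|w|=e$. By \eqref{sum} again, $\cL_{t,P_n}\one$ is bounded and subharmonic in $\D_1^*$. So the maximum principle extends the upper bound to $|w|\ge e$.
\end{proof}

\section{The entire functions}\label{s4}

\begin{lem}\label{limit}
The functions $g_n(z)=P_n(e^{z/2^n})$ converge locally uniformly to a transcendental entire function $E=E_\dd$ with $E(0)=E'(0)=1$ and
\begin{equation}\label{growth}
|E(z)|\le2^{D^m}\qquad\text{for }|z|\le2^{m-1},\ m\ge0 .
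\end{equation}
In particular, $E$ has finite order.
\end{lem}

\begin{proof}
The Taylor coefficients of $g_n$ are nonnegative, so $|g_n(z)|\le g_n(|z|)$. Convexity of the exponential gives $p_d(e^{x/2})\ge e^x$ for $x\ge0$. Hence $g_n(x)$ is nondecreasing in $n$. For $0\le y<1$,
$$p_d\Big(\frac1{1-y/2}\Big)\le\exp\frac y{1-y/2}=\exp\sum_{k\ge1}\frac{y^k}{2^{k-1}}\le\exp\sum_{k\ge1}\frac{y^k}k=\frac1{1-y}.$$
Starting from $e^{x/2^n}\le1/(1-x/2^n)$ and using this $n$ times, we obtain $g_n(x)\le1/(1-x)$ for $0\le x<1$. Thus $g_n(1/2)\le2$ for every $n$ and every sequence $\dd$.

Apply this to the sequence $(d_{m+1},d_{m+2},\dots)$. Since $p_d(s)\le s^d$ for $s\ge1$, we get $g_n(2^{m-1})\le P_m(2)\le2^{D^m}$ for $n\ge m$. So the $g_n$ are locally uniformly bounded and converge on $[0,\infty)$. By Vitali's theorem they converge locally uniformly in $\C$, and \eqref{growth} holds. Finally, $g_n(0)=g_n'(0)=1$, and $E$ is transcendental because $E(x)\ge g_0(x)=e^x$ for $x\ge0$.
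\end{proof}

Let $E_n$ be the function associated with the shifted sequence $(d_{n+1},d_{n+2},\dots)$. By construction,
\begin{equation}\label{functional}
E(z)=P_n\big(E_n(z/2^n)\big).
\end{equation}

\begin{lem}\label{cover}
\begin{enumerate}
\item For every $\xi\in\cH$ there is $z$ with $E(z)=e^\xi$ and $|z|\le|\xi|$.
\item We have $S(E)\subset\ov\D$, and $|E'(z)|_1\ge|z|$ whenever $|E(z)|>1$.
\end{enumerate}
\end{lem}

\begin{proof}
The points $2^n\Phi_n(\xi)$ solve $g_n(z)=e^\xi$ and have modulus at most $|\xi|$. Any of their accumulation points satisfies (1).

Now let $E(z)=e^\xi$ with $\xi\in\cH$. By Hurwitz's theorem there are $z_n\to z$ with $g_n(z_n)=e^\xi$ for large $n$. By Lemma \ref{branches}, $z_n=\psi_n(\xi)$ for a map $\psi_n=2^n\Phi_n(\,\cdot+2\pi ik_n)$, and $g_n\circ\psi_n=\exp$, $|\psi_n'|\le1$ on $\cH$. A subsequence of $(\psi_n)$ converges to a holomorphic map $\psi:\cH\to\C$ with
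$$E\circ\psi=\exp,\qquad\psi(\xi)=z,\qquad|\psi'|\le1 .$$
Hence $|E'(z)|\ge|E(z)|$. Moreover, if $B\subset\D_1^*$ is a disk, every point of $E^{-1}(B)$ lies in the image of an inverse branch $\psi\circ\log$ defined on all of $B$. So $E$ is a covering over $\D_1^*$.
\end{proof}

We now define
$$\F(z)=\kappa E(2z),\qquad\kappa=2^{-D^2-1},\qquad\F_\lambda=\lambda\F .$$
These functions have finite order and belong to $\cB$. By \eqref{growth} with $m=2$ and Lemma \ref{cover}(2), each $f=\F_\lambda$ with $0<|\lambda|\le1$ satisfies
\begin{equation}\label{disjoint}
S(f)\cup f(\ov\D)\subset\ov\D_{1/2},\qquad|f'(z)|_1\ge2\ \text{ whenever }|f(z)|>\tfrac12 .
\end{equation}

\section{Estimating the transfer operator}\label{s5}

By \eqref{functional}, the preimages under $E$ of modulus about $2^n$ contribute about $Z_n(t)$ to the transfer operator. The precise statement is as follows.

\begin{prop}\label{transfer}
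Let $0<t\le2$.
\begin{enumerate}
\item If $\sum_nZ_n(t)<\infty$, then $\cL_{t,E}\one(w)\to0$ as $w\to\infty$.
\item If $1\le\log|w|\le n$ and $\rho_n=2^n(a+\pi)$, then
$$\cL_{t,E}\one_{\ov\D_{\rho_n}}(w)\succeq n^{-8}Z_n(t).$$
\end{enumerate}
\end{prop}

\begin{proof}
Let $|w|\ge e$. If $z=2^nx$ and $\zeta=E_n(x)$, then $E(z)=w$ if and only if $P_n(\zeta)=w$. In that case $|\zeta|>1$ and
\begin{equation}\label{chain}
|E'(z)|_1=|P_n'(\zeta)|_1\,|E_n'(x)|_1 .
\end{equation}

(1) By $E_n'(0)=1$, \eqref{growth} and Cauchy's estimates, there is an absolute constant $r\in(0,1)$ such that every $E_n$ is injective on $\ov\D_r$. Consider the points $z\in E^{-1}(w)$ with $2^{n-1}r<|z|\le2^nr$. They correspond to distinct points $\zeta\in P_n^{-1}(w)$, and $|E_n'(x)|_1\ge|x|>r/2$ by Lemma \ref{cover}(2). By \eqref{chain} and Lemma \ref{distortion}, their contribution to $\cL_{t,E}\one(w)$ is at most
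$$(2/r)^t\,\cL_{t,P_n}\one(w)\preceq Z_n(t).$$
Given $m$, all sufficiently large $w$ have no preimage in $\ov\D_{2^mr}$. For these $w$ we get $\cL_{t,E}\one(w)\preceq\sum_{n>m}Z_n(t)$, which proves (1).

(2) By Lemma \ref{branches}(3), each $\zeta\in P_n^{-1}(w)$ has a logarithm in $\cH$ of modulus at most $a+\pi$. Lemma \ref{cover}(1) provides $x$ with $E_n(x)=\zeta$ and $|x|\le a+\pi$. By \eqref{growth} and Cauchy's estimates, $|E_n'(x)|_1\le|xE_n'(x)|\preceq1$. The points $z=2^nx$ obtained in this way are distinct preimages of $w$ in $\ov\D_{\rho_n}$. So \eqref{chain} and Lemma \ref{distortion} give
\[\cL_{t,E}\one_{\ov\D_{\rho_n}}(w)\succeq\cL_{t,P_n}\one(w)\succeq n^{-8}Z_n(t).\qedhere\]
\end{proof}

\section{Bounds for the hyperbolic dimension}\label{s6}

The next lemma is a standard, elementary part of Bowen's formula; see \cite{BKZ12,MU20} for the full formula. We include the proof.

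\begin{lem}\label{bowen}
Let $f$ be a transcendental entire function satisfying \eqref{disjoint}, and let $t>0$.
\begin{enumerate}
\item If $\cL_{t,f}\one(w)\le1$ for all $|w|\ge1$, then $\HypDim(f)\le t$.
\item If $\cL_{t,f}\one_{A_R}\ge1$ on $A_R$ for some $R>1$, then $\HypDim(f)\ge t$.
\end{enumerate}
\end{lem}

\begin{proof}
The compact sets $X_R=\bigcap_{n\ge0}f^{-n}(A_R)$ are hyperbolic, since $|(f^n)'|\ge2^n/R$ on $X_R$. By \eqref{julia}, every hyperbolic set lies in one of them. Hence $\HypDim(f)=\sup_R\dim_HX_R$.

Let $|w|\ge1$ and $B_w=\D(w,1/4)$. By \eqref{disjoint}, every inverse branch $g$ of an iterate of $f$ at $w$ is univalent in $\D(w,1/2)$ and omits $0$. Koebe's distortion theorem, applied to $\log g$, gives
\begin{equation}\label{koebe}
|g'(v)|_1\preceq|g'(w)|_1\qquad\text{for }v\in B_w .
\end{equation}

(1) Cover $A_R$ by disks $B_{w_1},\dots,B_{w_q}$ with $w_j\in A_R$. Their images under all inverse branches $g$ of $f^n$ cover $X_R$. The cylindrical diameter of $g(B_{w_j})$ is $\preceq|g'(w_j)|_1\le2^{-n}$, and
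$$\sum_j\sum_g|g'(w_j)|_1^t=\sum_j\cL_{t,f}^n\one(w_j)\le q .$$
So $X_R$ has finite $t$-dimensional Hausdorff measure.

(2) Define atomic probability measures $\nu_n$ on $A_R$ as follows. Let $\nu_0=\delta_1$. To obtain $\nu_{n+1}$, distribute the mass of each atom $w$ of $\nu_n$ among the points $z\in f^{-1}(w)\cap A_R$ in proportion to $|f'(z)|_1^{-t}$. The hypothesis gives
\begin{equation}\label{mass}
\nu_{n+1}(\{z\})\le|f'(z)|_1^{-t}\,\nu_n(\{f(z)\}).
\end{equation}
Let $\nu$ be a weak limit of a subsequence. It is a probability measure on $X_R$.

Fix $x\in X_R$ and $k\ge0$. Let $w=f^k(x)$, let $g$ be the inverse branch of $f^k$ with $g(w)=x$, and put $r_k=|g'(w)|/16$. By Koebe's one-quarter theorem, $\D(x,r_k)\subset g(B_w)$. By \eqref{koebe} and \eqref{mass},
$$\nu_n(\D(x,r_k))\le C|g'(w)|_1^t\le C(16Rr_k)^t\qquad\text{for }n\ge k,$$
with $C$ depending on $t$ only. As the disk is open, the same bound holds for $\nu$. Moreover, $r_0=1/16$, $r_k\to0$ and $r_k/r_{k+1}\le\max_{A_R}|f'|$. Hence $\nu(\D(x,r))\le C'r^t$ for all $x\in X_R$ and $r<1/16$, with $C'$ independent of $x$ and $r$. The mass distribution principle \cite[Chapter 4]{Fa} now gives $\dim_HX_R\ge t$.
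\end{proof}

\begin{prop}\label{criterion}
Let $0<t\le2$.
\begin{enumerate}
\item If $\sum_nZ_n(t)<\infty$, then $\HypDim(\F_\lambda)\le t$ for all small $\lambda>0$.
\item For each $l\in(0,1]$ there is an integer $n(l)$, independent of $\dd$ and $t$, with the following property. If $Z_n(t)\ge n^9$ for one $n\ge n(l)$, then $\HypDim(\F_\lambda)\ge t$ for all $\lambda\in[l,1]$.
\end{enumerate}
\end{prop}

\begin{proof}
Linear maps are isometries of the cylindrical metric. So $\cL_{t,\F_\lambda}\one(w)=\cL_{t,E}\one(w')$, where $w'=w/(\kappa\lambda)$. In case (1), Proposition \ref{transfer}(1) shows that for all small $\lambda$
\begin{equation}\label{small}
\cL_{t,\F_\lambda}\one(w)\le\tfrac12\qquad\text{for all }|w|\ge1,
\end{equation}
and Lemma \ref{bowen}(1) applies.

For (2), let $R=\rho_n/2=2^{n-1}(a+\pi)$, $w\in A_R$ and $\lambda\in[l,1]$. If $n$ is large in terms of $l$ and $D$, then $1\le\log|w'|\le\log(R/(\kappa l))\le n$. All preimages of $w$ under $\F_\lambda$ lie in $\D_1^*$. Hence, by Proposition \ref{transfer}(2),
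\begin{equation}\label{large}
\cL_{t,\F_\lambda}\one_{A_R}(w)=\cL_{t,E}\one_{\ov\D_{\rho_n}}(w')\succeq n^{-8}Z_n(t)\ge n .
\end{equation}
For $n$ large, again in terms of $l$ and $D$ only, Lemma \ref{bowen}(2) applies.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{s7}

We first check stability, by the usual pull-back argument (compare \cite[Section 3]{Re09}).

\begin{prop}\label{stable}
For every sequence $\dd$, the functions $\F_\lambda$, $0<\lambda\le1$, are of disjoint type and belong to one hyperbolic component.
\end{prop}

\begin{proof}
Let $V=\D_2\cap\cH$. For $\lambda\in V$, \eqref{disjoint} applied to $\F$ gives $S(\F_\lambda)\cup\F_\lambda(\ov\D)\subset\D$. So $\F_\lambda$ is of disjoint type, and its Julia set $\J_\lambda$ is given by \eqref{julia}.

Let $H=\{\Re\xi>-\log2\}$. Call a holomorphic map $\Psi:H\to\C$ a \emph{branch} if $\F(e^{\Psi(\xi)})=e^\xi$ on $H$. By \eqref{disjoint}, $\F\circ\exp$ is a covering over $\D_{1/2}^*$. So whenever $\xi\in H$ and $\F(e^\eta)=e^\xi$, exactly one branch sends $\xi$ to $\eta$. Also by \eqref{disjoint}, every branch maps into $\cH$ and satisfies $|\Psi'|\le1/2$.

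Let $\lambda,\lambda'\in V$ have principal logarithms $\mu,\mu'$. For $z\in\J_\lambda$ choose logarithms $\xi_k\in\ov\cH$ of the points $\F_\lambda^k(z)$, $k\ge0$. There are unique branches $\Psi_k$ with $\xi_k=\Psi_k(\xi_{k+1}-\mu)$. Consider the sequences in $\ov\cH$ at bounded distance from $(\xi_k)$, with the supremum metric. The map
$$(\eta_k)_{k\ge0}\mapsto\big(\Psi_k(\eta_{k+1}-\mu')\big)_{k\ge0}$$
is a $\frac12$-contraction of this complete space into itself. Its fixed point $(\xi_k')$ depends holomorphically on $\mu'$, being the locally uniform limit of the iterates of $(\xi_k)$. The points $e^{\xi_k'}$ form an orbit of $\F_{\lambda'}$, which lies in $\J_{\lambda'}$ by \eqref{julia}.

Another choice of logarithms adds the same multiple of $2\pi i$ to $\xi_k$ and to $\xi_k'$. So $\varphi_{\lambda,\lambda'}(z)=e^{\xi_0'}$ defines a map $\J_\lambda\to\J_{\lambda'}$. Uniqueness of the fixed point shows that $\varphi_{\lambda,\lambda}=\mathrm{id}$, that $\varphi_{\lambda',\lambda}$ is the inverse of $\varphi_{\lambda,\lambda'}$, and that $\varphi_{\lambda,\lambda'}\circ\F_\lambda=\F_{\lambda'}\circ\varphi_{\lambda,\lambda'}$. Thus $(\varphi_{1,\lambda})_{\lambda\in V}$ is the holomorphic motion required in Definition \ref{component}.
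\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix any $\Theta\in(1,t_0)$ and an integer $N\ge n(1/2)$ with $2^N\ge N^9$. Put $d_1=\dots=d_N=D$. For $n\ge N$ let $u_n=n^2Z_n(\Theta)$ and define recursively
$$d_{n+1}=\begin{cases}D&\text{if }u_n<1,\\2&\text{if }u_n\ge1.\end{cases}$$
Let $\F$ be the corresponding function and $h(\lambda)=\HypDim(\F_\lambda)$. By Section \ref{s4} and Proposition \ref{stable}, only the claims about $h$ remain. Each of the following three steps uses Lemma \ref{step} and Proposition \ref{criterion}.

\smallskip
\emph{Step 1: $h(\lambda)\le\Theta$ for small $\lambda$.} If $u_n<1$, then $u_{n+1}\le4D$. If $u_n\ge1$, then $u_{n+1}=(1+1/n)^22^{1-\Theta}u_n$, which is at most $u_n$ once $n$ is large. So $(u_n)$ is bounded, and $\sum_nZ_n(\Theta)<\infty$.

\smallskip
\emph{Step 2: $h(\lambda)\ge\Theta$ for all $\lambda\in(0,1]$.} We have $u_n\ge1$ for infinitely many $n$, since otherwise $u_n$ would eventually at least double at every step while staying below $1$. Let $0<t<\Theta$. For all large $n$ with $u_n\ge1$, \eqref{st} gives
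$$Z_n(t)\ge2^{n(\Theta-t)}n^{-2}\ge n^9 .$$
So $h(\lambda)\ge t$, and we let $t\to\Theta$.

\smallskip
\emph{Step 3: $h(\lambda)\ge t_0>\Theta$ for $\lambda\in[\frac12,1]$.} This holds because $Z_N(t_0)\ge2^N\ge N^9$ and $N\ge n(1/2)$.

\smallskip
Thus $h$ is constant near $0$ but not constant on $(0,1)$. By the identity theorem it is not real analytic.
\end{proof}

\section{Irregular functions of disjoint type}

For small $\lambda$, the functions just constructed resemble the irregular iterated function systems of \cite{MaU96}. Recall that the \emph{pressure} of $f$ at $t$ is the exponential growth rate of $\cL_{t,f}^n\one(w)$, $w\in\J_f$. A measure $\nu$ on $\J_f$ is \emph{$t$-conformal} for the cylindrical metric if $\nu(f(A))=\int_A|f'|_1^t\,d\nu$ for every Borel set $A$ on which $f$ is injective.

\begin{cor}
For every $\Theta\in(1,t_0)$ there is a disjoint type entire function $f$ of finite order with $\HypDim(f)=\Theta$ whose pressure is infinite for $0<t<\Theta$ and negative for $t\ge\Theta$. Its Julia set carries no cylindrical $t$-conformal probability measure, for any $t>0$.
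\end{cor}

\begin{proof}
Take $f=\F_\lambda$ from Section \ref{s7}, with $\lambda$ so small that \eqref{small} holds for $t=\Theta$. Since $|f'|_1\ge1$ on $\J_f$, we have $\cL_{t,f}\one\le1/2$ on $\J_f$ for all $t\ge\Theta$. For $t<\Theta$, Step 2 and \eqref{large} give $\cL_{t,f}\one\equiv\infty$ on $\J_f$. This proves the claim about the pressure. A $t$-conformal probability measure would satisfy $\int\cL_{t,f}\one\,d\nu=1$, which is impossible in both cases.
\end{proof}

\end{document}
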